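\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\charr}{char}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal relative Noether inequalities on fibered surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Yuan and Zhang \cite{YZ} bounded the number of sections of a nef line bundle $L$ on a fibered surface in terms of $L^2$ and the degree of $L$ on a fiber, provided that this degree is small. Their bound does not involve the base curve.

We prove a bound which is sharp for every genus of the base, every genus of the fiber and every degree. We then find the least possible value of $L^2$ for a prescribed number of sections. For the relative dualizing sheaf we obtain a stronger inequality, also sharp for every genus of the base.

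\subsection{Relative Noether inequality}

Fix an algebraically closed field $k$ of arbitrary characteristic. A \textit{fibration of genus $g\ge 0$} is a surjective morphism $f:X\to Y$ from a smooth projective surface to a smooth projective curve, whose general fiber $F$ is integral of arithmetic genus $g$. In positive characteristic $F$ may be singular. We write $b=g(Y)$.

For $L$ nef with $2\le d=LF\le 2g-2$, the main theorem of \cite{YZ} reads
\begin{equation}\label{yz}
h^0(L)\le\Big(\frac14+\frac{2+\varepsilon}{4d}\Big)L^2+\frac{d+2-\varepsilon}{2},
\end{equation}
where $\varepsilon\in\{0,1\}$ equals $1$ exactly when $d$ is odd, $F$ is hyperelliptic and $L|_F\le K_F$. To state our result, put
$$
\phi_b(t)=1+\max\{t/2,\ t-b\},\qquad t\ge0 .
$$
This is the bound given by the theorems of Clifford and Riemann--Roch for a line bundle of degree $t$ on $Y$.

\begin{theorem}\label{main}
Let $f:X\to Y$ be a fibration of genus $g$, and let $L$ be a nef line bundle with $1\le d=LF\le 2g$. If $F$ is smooth, then
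\begin{equation}\label{mainineq}
h^0(L)\le\sum_{j=0}^{\lfloor d/2\rfloor}\phi_b\Big(\frac{d-2j}{d^2}L^2\Big).
\end{equation}
If $F$ is singular, the same holds with $\phi_0$ in place of $\phi_b$. For all such $g,d$, all $b\ge0$ and every multiple $v\ge0$ of $2d^2$, equality in \eqref{mainineq} occurs with $F$ smooth and $L^2=v$.
\end{theorem}

Let $c_d=\sum_j(d-2j)/d^2$. It equals $\frac14+\frac1{2d}$ for even $d$, and $\frac14+\frac1{2d}+\frac1{4d^2}$ for odd $d$. For small and for large $L^2$, inequality \eqref{mainineq} becomes
\begin{align*}
h^0(L)&\le \tfrac12c_dL^2+\lfloor d/2\rfloor+1 &&\text{if } L^2\le 2bd,\\
h^0(L)&\le c_dL^2+\lfloor d/2\rfloor+1-b\lceil d/2\rceil &&\text{if } L^2\ge 2bd^2 .
\end{align*}
For even $d$, then, \eqref{yz} is the case $b=0$. Over an irrational base its leading coefficient is halved in the first range, and its constant term drops by $bd/2$ in the second. For odd $d$ we improve \eqref{yz} even when $b=0$; the case $\varepsilon=0$ is treated in Remark \ref{odd}. Section \ref{singular} shows that \eqref{mainineq} can fail for singular $F$.

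Both the nefness and the restriction on $d$ can be removed. Let
$$
S_g=\{s_0<s_1<\cdots\},\qquad s_j=\min\{2j,\ j+g\},
$$
be the semigroup generated by $2$ and $2g+1$. Observe that $\#(S_b\cap[0,t])=\lfloor\phi_b(t)\rfloor$. For real $d>0$, define functions on $[0,d]$, each of integral $1/2$, by
$$
\tau_m(x)=\frac1{d+m}\min\Big\{1,\frac{d-x}{d-m}\Big\}\quad(0\le m<d),\qquad \tau_d(x)=\frac1{2d}.
$$

\begin{theorem}\label{general}
Let $f:X\to Y$ be a fibration of genus $g$, and let $L$ be any line bundle with $h^0(L)>0$. Let $P$ be the positive part of its Zariski decomposition. Put $v=P^2$ and $d=PF$, and assume $d>0$. Write $S=S_g\cap[0,d]$. If $F$ is smooth, then
\begin{equation}\label{genineq}
h^0(L)\le\max_{m\in S\cup\{d\}}\ \sum_{s\in S}\phi_b\big(v\tau_m(s)\big).
\end{equation}
If $F$ is singular, the same holds with $\phi_0$.

Conversely, for all integers $g,b,v\ge0$ and $d\ge1$, there is an example with $F$ smooth, $L$ nef, $LF=d$, $L^2\le v$ and $h^0(L)\ge\max_m\sum_s\lfloor\phi_b(v\tau_m(s))\rfloor$. For sufficiently divisible $v$ it has $L^2=v$ and gives equality in \eqref{genineq}.
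\end{theorem}

The closest later work is Zhang's relative Clifford inequality \cite{Zh}, which extends \eqref{yz} to bases of higher dimension in characteristic $0$. On surfaces it has the leading coefficient of \eqref{yz}. For $b\ge1$ it has no constant term, but it then bounds the sections of a general twist of $L$ by $\mathrm{Pic}^0(Y)$. Zhang also shows that nefness cannot be dropped if one keeps $d=LF$; this is why we use $d=PF$. Chen \cite{Ch} compares $h^0$ with Harder--Narasimhan slopes, with an error that grows with $b$. Bounds for $\deg f_*L$ are given in \cite{SSZ,BA}.

\subsection{The exact minimum of the self-intersection}

Call a compact convex set $\Pi\subset\mathbb R^2_{\ge0}$ \textit{admissible of height $d$} if $(t,x)\in\Pi$ implies $[0,t]\times[0,x]\subset\Pi$, and the maximum of $x$ on $\Pi$ is $d$. A \textit{lattice polygon} is the convex hull of a finite subset of $\mathbb Z^2$, possibly a segment. For integers $d,N\ge1$, let $v_{g,b}(d,N)$ be the minimum of $2\area(\Pi)$ over the admissible lattice polygons of height $d$ containing at least $N$ points of $S_b\times S_g$.

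\begin{theorem}\label{exact}
Consider nef line bundles $L$ with $LF=d$ and $h^0(L)\ge N$ on fibrations of genus $g$.
\begin{itemize}
\item[(1)] For all $g,d,N$, the least value of $L^2$ is $v_{g,0}(d,N)$. It is attained over $\mathbb P^1$.
\item[(2)] Fix $b$ and require $F$ to be smooth. If $d<2g$, $d\ne 2g-2$ and $N$ is large in terms of $b$ and $d$, then the least value of $L^2$ is $v_{g,b}(d,N)$.
\end{itemize}
\end{theorem}

Part (1) is the best possible statement in the invariants that appear in \cite{YZ}. In even degree it yields an explicit correction to \eqref{yz}. For $e\ge1$, define
$$
\kappa_e(N)=\min\Big\{\sum_i m_i(e-m_i)\ :\ N+\sum_i\binom{m_i+1}2\equiv0 \pmod{e+1}\Big\},
$$
where $(m_i)$ runs over the finite lists of integers in $[0,e]$.

\begin{coro}\label{even}
If $L$ is nef and $2\le d=LF=2e\le 2g$, then
$$
h^0(L)\le\Big(\frac14+\frac1{2d}\Big)L^2+\frac{d+2}2-\frac{\kappa_e(h^0(L))}{d}.
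$$
Equality occurs for every value $h^0(L)\ge 3e(e+1)$.
\end{coro}

The conclusion of Theorem \ref{exact}(2) can fail for $d=2g-2$; see Section \ref{canonical}. For fixed $b\ge1$ we do not determine the exact minimum for every $N$ outside the range of (2). There our answer is Theorem \ref{general}, which is optimal up to the rounding of its summands.

\subsection{The relative dualizing sheaf and the slope inequality}

\begin{theorem}\label{omega}
Let $f:X\to Y$ be a relatively minimal fibration of genus $g\ge2$ with smooth general fiber. Then
$$
h^0(\omega_f)\le\sum_{j=1}^g\phi_b\Big(\frac{2j-1}{4g(g-1)}\,\omega_f^2\Big).
$$
Moreover, every subsheaf $V\subset f_*\omega_f$ of rank $r$ satisfies
$$
\deg V\le\frac{r(2g-r)}{4g(g-1)}\,\omega_f^2 .
$$
For all $g,b,r$, both bounds are attained with $\omega_f^2$ arbitrarily large.
\end{theorem}

With $\phi_0$ in place of $\phi_b$, the first bound is the inequality $h^0(\omega_f)\le\frac g{4g-4}\omega_f^2+g$ of \cite[Theorem 1.2]{YZ}. For $r=g$, the second is the slope inequality of Xiao \cite{Xi} and Cornalba--Harris \cite{CH}; see \cite{SSZ} for positive characteristic. Over $\mathbb C$ the case $r=1$ is due to Konno \cite{Ko}, and related bounds for Teichm\"uller curves are due to Yu and Zuo \cite{YuZ}.

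\subsection{Idea of the proof: a convex body}

We attach to $L$ a plane convex set $\Delta$ of area at most $L^2/2$. It is a numerical version of the Okounkov body of Lazarsfeld and Musta\c t\u a \cite[\S6.2]{LM}. The filtration of \cite{YZ} produces lattice points of $\Delta$. Xiao's method \cite{Xi}, combined with Frobenius pull-back as in \cite{SSZ}, produces points of $\Delta$ from the slopes of $f_*L$.

The convexity of $\Delta$ then bounds every partial sum of the slopes. For $d\le2g$ a single triangle is extremal for all these sums at once. Since $\phi_b$ is convex, this is what is needed to apply Clifford's theorem on $Y$. In the other direction, every admissible lattice polygon is realized on a blow-up of a product of two curves.

\section{Proof of the relative Noether inequality}

This section proves Theorems \ref{main} and \ref{general}. Throughout, $L$ is a pseudo-effective line bundle with positive part $P$, and $d=PF>0$, $v=P^2$.

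\subsection{The convex body}

For $\mathbb R$-divisors write $D\preceq D'$ if $D'-D$ is pseudo-effective. A pseudo-effective $D$ has a unique Zariski decomposition $D=P_D+Z$, with $P_D$ nef, $Z\ge0$, $P_DZ=0$, and the components of $Z$ having negative definite intersection matrix. We use the following standard fact:
\begin{equation}\label{zar}
Q\text{ nef and }Q\preceq D\quad\Longrightarrow\quad Q\preceq P_D .
\end{equation}
To see it, let $D-Q=P'+Z'$ be the Zariski decomposition, and write $Z-Z'=A-B$ with $A,B\ge0$ having no common component. Then $A^2\ge A(A-B)=A(Q+P')\ge0$. So $A=0$ and $P_D-Q=P'+B$.

Define
$$
\Delta=\{(t,x)\in\mathbb R^2_{\ge0}:\ Q+tF\preceq L\text{ and }x\le QF\text{ for some nef }Q\}.
$$
The pairs $(Q,t)$ that occur form a compact convex subset of $N^1(X)_{\mathbb R}\times\mathbb R$. Together with \eqref{zar}, this shows that $\Delta$ is admissible of height $d$. Hence
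$$
\theta(x)=\max\{t:(t,x)\in\Delta\}
$$
is a concave, non-increasing, non-negative function on $[0,d]$.

\begin{lemma}\label{area}
We have $2\area(\Delta)=2\int_0^d\theta\le v$.
\end{lemma}

\begin{proof}
For $0\le t\le\theta(0)$, let $P_t$ be the positive part of $L-tF$. By \eqref{zar}, the slice of $\Delta$ over $t$ is $[0,P_tF]$, and $P_{t'}+(t'-t)F\preceq P_t$ for $t<t'$. Nef classes $A\preceq B$ satisfy $B^2-A^2=(B-A)(B+A)\ge0$. Thus
$$
P_t^2-P_{t'}^2\ge2(t'-t)P_{t'}F .
$$
Sum over a partition of $[0,\theta(0)]$ and let the mesh tend to $0$.
\end{proof}

\subsection{Linear systems on curves}

Clifford's theorem holds on the integral Gorenstein curve $F$: a special line bundle $M$ has $\deg M\ge2h^0(M)-2$ (see \cite[Theorem 2.5]{YZ}). With Riemann--Roch for non-special $M$, this gives
\begin{equation}\label{cliff}
h^0(F,M)>j\quad\Longrightarrow\quad\deg M\ge s_j .
\end{equation}

Let $V$ be a vector bundle of rank $r$ on $Y$. Denote by $\mu_0\ge\dots\ge\mu_{r-1}$ its Harder--Narasimhan slopes, repeated according to rank. The next lemma is Clifford's theorem for vector bundles \cite{BGN}. We include a proof valid in every characteristic.

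\begin{lemma}\label{bundle}
If $\mu_{r-1}\ge0$, then $h^0(V)\le\sum_j\phi_b(\mu_j)$.
\end{lemma}

\begin{proof}
It suffices to treat each Harder--Narasimhan quotient. Those of slope greater than $2b-2$ have $h^1=0$, and Riemann--Roch applies. For the others, we show by induction on $r$ that $h^0(V)\le\frac12\deg V+r$ whenever all slopes of $V$ lie in $[0,2b-2]$.

This is clear if $r=1$, $h^0(V)=0$ or $h^1(V)=0$. Otherwise $V$ has a line subbundle of degree at least $0$ and a quotient line bundle of degree at most $2b-2$. Choose a subbundle $0\ne W\ne V$ of maximal degree. Then $\deg W\ge0$ and $\deg(V/W)\le2b-2$. By maximality, quotient bundles of $W$ have degree at least $0$, and proper subbundles of $V/W$ have degree at most $0$. So all slopes of $W$ and $V/W$ lie in $[0,2b-2]$, and induction applies to both.
\end{proof}

A bundle is \textit{strongly semistable} if its pull-back under every finite morphism of smooth curves is semistable. There is a finite morphism $\pi:Y'\to Y$ such that the Harder--Narasimhan quotients of $\pi^*V$ are strongly semistable. One takes the identity in characteristic $0$, and a power of Frobenius otherwise \cite[Theorem 2.7]{La}. Put $q=\deg\pi$, and write the slopes of $\pi^*V$ as $q\lambda_0\ge\dots\ge q\lambda_{r-1}$. Pulling back the filtration of $V$ gives
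\begin{equation}\label{mulambda}
\sum_{j\le i}\mu_j\le\sum_{j\le i}\lambda_j,\quad\text{with equality for }i=r-1 .
\end{equation}

\subsection{Points of the convex body}

The first proposition recasts the reduction process of \cite[\S2.1]{YZ}.

\begin{prop}\label{lattice}
We have $h^0(L)\le\#\big(\Delta\cap(\mathbb Z\times S_g)\big)$.
\end{prop}

\begin{proof}
For integers $t\ge0$ put $r_t=h^0(L-tF)-h^0(L-(t+1)F)$, so that $h^0(L)=\sum r_t$. Suppose $r_t>0$. The movable part $M_t$ of $|L-tF|$ is nef, and $h^0(M_t|_F)\ge r_t$. By \eqref{cliff}, $\Delta$ contains the $r_t$ points $(t,s_j)$ with $j<r_t$.
\end{proof}

\begin{prop}\label{slopes}
Assume that $F$ is smooth, and let $V\subset f_*L$ be a subsheaf. If $\lambda_j\ge0$, then $(\lambda_j,s_j)\in\Delta$.
\end{prop}

\begin{proof}
Let $W\subset\pi^*V$ be the term of the Harder--Narasimhan filtration with smallest slope $q\lambda_j$. Its rank exceeds $j$. Take a resolution $X'$ of $X\times_YY'$, with maps $\rho:X'\to X$ and $f':X'\to Y'$, such that the image $M$ of $f'^*W\to\rho^*L$ is invertible. Since $F$ is smooth, the general fiber $F'$ of $f'$ is isomorphic to a general fiber of $f$. As $W\subset f'_*M$, \eqref{cliff} gives $MF'\ge s_j$.

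On the normalization of any curve in $X'$, the line bundle $M$ is a quotient of the pull-back of $W$. By strong semistability, $M-q\lambda_jF'$ is therefore nef. So is $Q=q^{-1}\rho_*(M-q\lambda_jF')$. We have $\deg\rho=q$, $\rho^*F\equiv qF'$ and $\rho_*F'\equiv F$. Hence $Q+\lambda_jF\preceq L$ and $QF=MF'\ge s_j$.
\end{proof}

\subsection{Concave functions}

For $x_0\ge\dots\ge x_{r-1}\ge0$ we have
\begin{equation}\label{major}
\sum_j\phi_b(x_j)=r+\frac12\sum_jx_j+\max_{0\le i\le r}\sum_{j<i}\Big(\frac{x_j}2-b\Big).
\end{equation}
So the left side is a non-decreasing function of the partial sums of the $x_j$.

\begin{lemma}\label{mean}
Let $\psi$ be concave on $[0,nh]$, where $n\ge1$ and $h>0$. Then
$$
\frac1{n+1}\sum_{j=0}^n\psi(jh)\le\frac1{nh}\int_0^{nh}\psi ,
$$
with equality only if $\psi$ is affine.
\end{lemma}

\begin{proof}
Put $J=h^{-1}\int_0^{nh}\psi$ and $A=\frac12(\psi(0)+\psi(nh))$. The trapezoid rule gives $\sum_j\psi(jh)\le J+A$. Comparison with the chord gives $nA\le J$, with equality only for affine $\psi$.
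\end{proof}

\begin{lemma}\label{triangle}
Let $\gamma\ge d$, and let $\eta$ be a concave function on $[0,d]$ such that $\eta(x)/(\gamma-x)$ is non-decreasing on $[0,d)$. Let $\ell$ be a multiple of $\gamma-x$ with $\int_0^d\eta\le\int_0^d\ell$. Then
$$
\sum_{j=0}^n\eta(2j)\le\sum_{j=0}^n\ell(2j)\qquad\text{for }0\le2n\le d .
$$
\end{lemma}

\begin{proof}
The function $\psi=\eta-\ell$ is concave. If $\psi(x)>0$ for some $x<d$, then $\psi>0$ on $[x,d)$. Since $\int_0^d\psi\le0$, it follows that $\psi(0)\le0$ and that $\int_0^x\psi\le0$ for all $x$. Now apply Lemma \ref{mean}.
\end{proof}

For $\gamma=d$, every non-negative concave function satisfies the monotonicity hypothesis.

\subsection{Proof of the inequalities}

We may assume $h^0(L)>0$. First let $F$ be smooth. Let $V\subset f_*L$ be the subsheaf generated by the global sections, and let $r$ be its rank. Then $h^0(V)=h^0(L)$, and all $\mu_j$ and $\lambda_j$ are non-negative. Lemma \ref{bundle}, \eqref{mulambda}, \eqref{major} and Proposition \ref{slopes} give
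\begin{equation}\label{key}
h^0(L)\le\sum_{j<r}\phi_b(\mu_j)\le\sum_{j<r}\phi_b(\lambda_j)\le\sum_{s\in S}\phi_b(\theta(s)).
\end{equation}
For arbitrary $F$, Proposition \ref{lattice} gives $h^0(L)\le\sum_{s\in S}\phi_0(\theta(s))$. It remains to bound these sums.

If $d\le2g$, then $S$ consists of the even integers in $[0,d]$. By Lemma \ref{area}, Lemma \ref{triangle} applies to $\theta$ and $\ell(x)=v(d-x)/d^2$. Together with \eqref{major}, this proves \eqref{mainineq}.

In general, let $\bar\theta\le\theta$ be the piecewise linear function interpolating $\theta$ at the points of $S\cup\{d\}$. It is concave and non-increasing. So it is the sum of the constant $\theta(d)$ and a non-negative combination of the functions $\min\{d-m,d-x\}$ with $m\in S$. Thus $\bar\theta=\sum_{m\in S\cup\{d\}}a_m\tau_m$, where $a_m\ge0$ and $\sum a_m=2\int\bar\theta\le v$. Since $\phi_b$ is convex and increasing, \eqref{genineq} follows.

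\begin{remark}\label{odd}
Let $L$ be nef, let $3\le d\le2g-3$ be odd, and suppose $\varepsilon=0$ in \eqref{yz}. There are two cases, and in both we get a smaller bound than \eqref{yz}.

If $h^1(L|_F)=0$, then $r$ and the $r_t$ are at most $d+1-g\le(d-1)/2$. The last summand of \eqref{mainineq} can be omitted, which lowers the leading coefficient to $\frac14+\frac1{2d}-\frac3{4d^2}$.

If $F$ is not hyperelliptic, Clifford's inequality is strict in degrees $1,\dots,2g-3$ \cite[Theorem 2.5]{YZ}. So $S$ can be replaced by $\{0,3,5,\dots,d\}$. Let $\sigma$ be the sum of the values of $\theta$ on this set. The trapezoid rule and $\theta(3)\ge\theta(d)$ give
$$
\int_0^d\theta\ \ge\ 2\sigma-\frac{\theta(0)+\theta(d)}2\ \ge\ 2\sigma-\frac1d\int_0^d\theta .
$$
Hence $h^0(L)\le(\frac14+\frac1{4d})L^2+\frac{d+1}2$.
\end{remark}

\subsection{Sharpness}

\begin{prop}\label{realize}
Let $g,b\ge0$, and let $\Pi$ be an admissible lattice polygon of height $d\ge1$. There are a fibration of genus $g$ over a curve of genus $b$, with $F$ smooth, and a nef line bundle $L$ such that
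$$
LF=d,\qquad L^2=2\area(\Pi),\qquad h^0(L)\ge\#\big(\Pi\cap(S_b\times S_g)\big).
$$
\end{prop}

\begin{proof}
Choose pointed smooth curves $(Y,y)$ and $(C,o)$ with Weierstrass semigroups $S_b$ and $S_g$. In genus at least $2$, take a ramification point of a hyperelliptic curve.

Attach the vectors $(1,0)$ and $(0,1)$ to the curves $\{y\}\times C$ and $Y\times\{o\}$ in $Y\times C$. Repeatedly blow up a node of the total transform of their union, and attach to the new curve the sum of the vectors of its two neighbors. Every primitive vector of the first quadrant can be reached in this way. We obtain a surface $X$ and a chain of curves $D_i$ whose vectors $\nu_i$ include the outer normals of all edges of $\Pi$ not lying on the axes. Put
$$
L=\sum_i\Big(\max_{z\in\Pi}\langle z,\nu_i\rangle\Big)D_i .
$$
Only the strict transform of $Y\times\{o\}$ dominates $Y$, so $LF=d$.

If $b=g=0$, then $X$ is toric and $L$ is the nef divisor with polygon $\Pi$. So $LD_i\ge0$ and $L^2=2\area(\Pi)$. The numbers $D_iD_j$ do not depend on $b$ and $g$, so these relations hold in general. As $L$ is effective, it is nef.

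For $(t,x)\in S_b\times S_g$, choose functions on $Y$ and $C$ with polar divisors $ty$ and $xo$. Their product has a pole of order $\langle(t,x),\nu_i\rangle$ along $D_i$, and no other pole. For $(t,x)\in\Pi$ these products are linearly independent sections of $L$.
\end{proof}

If $T$ is admissible of integral height $d$, then the convex hull $[T]$ of $T\cap\mathbb Z^2$ is an admissible lattice polygon of height $d$. Take
$$
T_m=\{(t,x):0\le x\le d,\ 0\le t\le v\tau_m(x)\}.
$$
It has area $v/2$ and contains $\sum_{s\in S}\lfloor\phi_b(v\tau_m(s))\rfloor$ points of $S_b\times S_g$. Applying Proposition \ref{realize} to $[T_m]$ gives the examples of Theorem \ref{general}. If all $v\tau_m(s)$ are even integers, then $[T_m]=T_m$ and no rounding occurs. For $m=0$ this holds when $2d^2$ divides $v$. Theorems \ref{main} and \ref{general} are proved.

\subsection{Singular general fibers}\label{singular}

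We show that \eqref{mainineq} can fail for singular $F$ when $\charr k=p\ge5$. The surfaces are of Raynaud's type \cite{Ra}; compare the failure of the slope inequality in \cite{GSZ}.

Let $Y$ be the smooth projective model of $u^p-u=t^{p^2-1}$, and put $\delta=p-2$. The divisor of $dt$ is $(2b-2)\infty$, and $2b-2=p(p+1)\delta$. Let $h$ be the $\delta$-th power of a uniformizer at $\infty$. The Laurent expansion of $t$ shows that $t=\alpha^p+h^{p(p+1)}t_1$, with $\alpha\in k(Y)$ and $t_1$ a uniformizer. Glue the families of projective plane curves
$$
y^{p+1}=z^p-t\ \text{ over }Y\setminus\{\infty\},\qquad y_1^{p+1}=z_1^p-t_1\ \text{ near }\infty
$$
by $y=h^py_1$ and $z=\alpha+h^{p+1}z_1$. The resulting surface $X$ is smooth, because $dt$ and $dt_1$ do not vanish on the respective charts. It is a fibration of genus $g=p(p-1)/2$. The points at infinity form a section $\Sigma$ with local equations $y/z$ and $y_1/z_1$. Their ratio is $h^{-1}$ on $\Sigma$, so $\Sigma^2=\delta$.

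Let $L=d\Sigma+aF$ with $d=2g-2=(p+1)(p-2)$ and $a\gg0$. It is nef. The order of the pole along $\Sigma$ filters $f_*L$. The quotients are line bundles of degree $a+s\delta$, for the $g$ numbers $s=ip+j(p+1)$ with $i,j\ge0$ and $i+j\le p-2$. The mean of these $s$ is $(2p+1)(p-2)/3$, while $c_dL^2=g(a+d\delta/2)$. By Riemann--Roch,
$$
h^0(L)=c_dL^2+g(1-b)+\tfrac16\,g\delta(p-1)(p-2).
$$
The right side of \eqref{mainineq} is $c_dL^2+g(1-b)+b$. This is smaller for $p\ge5$.

\section{The minimum of the self-intersection}

By Proposition \ref{realize}, the value $v_{g,b}(d,N)$ is always attained. So only the lower bounds in Theorem \ref{exact} need proof. For (1), Proposition \ref{lattice} shows that $[\Delta]$ contains at least $N$ points of $S_0\times S_g$. Lemma \ref{area} then gives $L^2\ge2\area[\Delta]\ge v_{g,0}(d,N)$.

\subsection{Even degree}

Fix $d=2e\le2g$ with $e\ge1$, and put
$$
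w_b(N)=\frac{4eN+2\kappa_e(N)}{e+1}+4e(b-1).
$$
Adding an entry $1$ to a list shows that $\kappa_e(N)\le\kappa_e(N+1)+e-1$. Hence $w_b$ is strictly increasing.

\begin{lemma}\label{ruled}
Let $R\to Y$ be a fibration of genus $0$, and let $M$ be a nef line bundle on $R$ of degree $e$ on the fibers. Then $2M^2\ge w_b(\chi(M))$.
\end{lemma}

\begin{proof}
After a blow-up, $R$ dominates the projectivization of a rank two bundle of even degree on $Y$. Let $E_i$ be the total transforms of the exceptional curves, and $G$ a fiber. There is an integral class $H$ with $H^2=0$, $HG=1$ and $HE_i=0$, and
$$
K_R\equiv-2H+(2b-2)G+\sum E_i,\qquad M\equiv eH+aG-\sum m_iE_i
$$
with integers $a,m_i$. As $E_i$ and $G-E_i$ are effective classes, $0\le m_i\le e$. We compute
\begin{equation}\label{rr}
M^2=2ea-\sum m_i^2,\qquad\chi(M)=(e+1)(a+1-b)-\sum\binom{m_i+1}2 .
\end{equation}
Eliminating $a$ gives
\begin{equation}\label{elim}
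(e+1)M^2=2e\chi(M)+2e(e+1)(b-1)+\sum m_i(e-m_i).
\end{equation}
By \eqref{rr}, the last sum is at least $\kappa_e(\chi(M))$.
\end{proof}

\begin{lemma}\label{vw}
We have $v_{g,0}(2e,N)\ge w_0(N)$ for all $N\ge1$, and $v_{g,b}(2e,N)\le w_b(N)$ for $N\ge(e+1)(3e+b)$.
\end{lemma}

\begin{proof}
Let $\Pi$ compute $v_{g,0}(2e,N)$. Apply Proposition \ref{realize}, with both genera $0$, to the convex hull of $\{(t,j)\in\mathbb Z^2:(t,2j)\in\Pi\}$. We get a nef line bundle $M$ on a toric surface, with $M^2\le\area(\Pi)$ and $\chi(M)=h^0(M)\ge N$. Lemma \ref{ruled} gives the first claim.

For the second, take a list $(m_i)$ computing $\kappa_e(N)$. We may replace an entry $m$ with $e/2<m<e$ by the two entries $e-m$ and $e$. We may also delete two entries equal to $e$. Neither operation affects $\sum m_i(e-m_i)$ or the congruence. So we may assume $m_i\le e/2$, except for at most one entry $e$. Lists of $1$'s show that $\kappa_e(N)\le e(e-1)$. Therefore $\sum m_i\le2(e-1)+e$.

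Define an integer $a$ by $(e+1)(a+1-b)=N+\sum\binom{m_i+1}2$. Then $a-\sum m_i>2b$. Consider the admissible lattice polygon
$$
0\le x\le2e,\qquad0\le t\le a-\sum_i\max\{0,\ x/2-e+m_i\}.
$$
A row of integral length $l\ge2b$ contains $l+1-b$ points of $S_b$. So the polygon contains exactly $N$ points of $S_b\times S_g$. Its area is $2ea-\sum m_i^2$, which equals $w_b(N)/2$ by the computation \eqref{elim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{even}]
The inequality says that $L^2\ge w_0(h^0(L))$. This follows from Theorem \ref{exact}(1) and Lemma \ref{vw}. For $N\ge3e(e+1)$, the same results give $L$ with $L^2=w_0(N)$ and $h^0(L)\ge N$. Since $w_0$ is strictly increasing, $h^0(L)=N$.
\end{proof}

\subsection{Proof of Theorem \ref{exact}(2)}

Fix $b$ and $d$, and put $n=\lfloor d/2\rfloor$. Suppose that there is a sequence of examples with $N\to\infty$, $h^0(L)\ge N$ and $v=L^2<v_{g,b}(d,N)$. Then $v\to\infty$ by Theorem \ref{main}. Below, $O(1)$ depends only on $b$ and $d$.

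Let $V$ be as in \eqref{key}. Its rank is $r\le n+1$. We first note that
\begin{equation}\label{close}
\lambda_j=\mu_j+O(1)\qquad(j<r).
\end{equation}
Indeed, take the term of the Harder--Narasimhan filtration of $V$ with smallest slope $\mu_j$, and twist it by a line bundle of degree $2b-\lfloor\mu_j\rfloor$. Its slopes become at least $2b$, so it becomes globally generated. Hence $\lambda_j\ge\lfloor\mu_j\rfloor-2b$. As $\sum\lambda_j=\sum\mu_j$, this proves \eqref{close}.

The triangle $T_0$ has area $v/2$, so it contains fewer than $N$ points of $S_b\times S_g$. Thus $N>c_dv-(n+1)b$. Put $\lambda_j=0$ for $r\le j\le n$. We know that $\lambda_j\le\theta(2j)$. By \eqref{key} and Lemma \ref{triangle},
$$
N-r\le\sum_{j=0}^n\lambda_j\le\sum_{j=0}^n\theta(2j)\le c_dv .
$$
It follows that $\lambda_j=\theta(2j)+O(1)$ for every $j\le n$.

The functions $\theta/v$ are monotone, with values in $[0,1/d]$. By Helly's selection theorem, we may assume that they converge pointwise to a function $\eta$. It is concave, non-increasing and non-negative, with $\int_0^d\eta\le\frac12$ and $\sum_j\eta(2j)=c_d$. We claim that one of the following holds:
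\begin{itemize}
\item[(a)] the numbers $\eta(0),\eta(2),\dots,\eta(2n)$ are distinct;
\item[(b)] $d$ is even and $\eta$ is a positive constant.
\end{itemize}
We may assume $n\ge1$. Put $\psi=\eta-\tau_0$, so that $\sum_j\psi(2j)=0$. The proof of Lemma \ref{triangle} gives $\int_0^{2n}\psi\le0$. By Lemma \ref{mean}, $\psi$ is affine on $[0,2n]$ with integral $0$. If (a) fails, then $\eta$ is constant on $[0,2n]$, so $\psi(2n)>0$. If moreover $2n<d$, then $\psi>0$ on $[2n,d)$, contradicting $\int_0^d\psi\le0$. This proves the claim.

In case (a), \eqref{close} shows that the $\mu_j$ are eventually distinct. The Harder--Narasimhan quotients of $V$ are then line bundles, and $\mu_j=\lambda_j\le\theta(2j)$. Hence
$$
N\le h^0(V)\le\sum_{j<r}\lfloor\phi_b(\mu_j)\rfloor\le\#\big([\Delta]\cap(S_b\times S_g)\big).
$$
This gives $v\ge v_{g,b}(d,N)$, a contradiction.

In case (b), write $d=2e$. Eventually $r=e+1$, and $\mu_e\to\infty$. So $V$ defines a $g^e_{2e}$ on the geometric generic fiber, where $0<2e<2g-2$. By the equality case of Clifford's theorem, this series is $e$ times a hyperelliptic pencil. Therefore $X\dashrightarrow\mathbb P(V)$ has degree $2$ onto a surface fibered in rational normal curves.

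Let $h:R\to Y$ be a resolution of this surface, and let $M$ be the pull-back of $\mathcal O(1)$. It is globally generated, and $L^2\ge2M^2$. We have $R^1h_*M=0$, because $R^1h_*\mathcal O_R=0$. The quotient $h_*M/V$ is torsion, and $H^1(V)=0$ eventually. Hence $\chi(M)=h^0(M)\ge N$. Lemmas \ref{ruled} and \ref{vw} give $v\ge w_b(N)\ge v_{g,b}(d,N)$, again a contradiction.

\subsection{The canonical degree}\label{canonical}

We show that Theorem \ref{exact}(2) does not extend to $(g,b,d)=(9,1,16)$ over $\mathbb C$.

Let $E\to Y$ be an isogeny of degree $6$ between elliptic curves, with graph $\Gamma\subset E\times Y$. Let $G$ be a fiber of $E\times Y\to Y$, and put $D=\Gamma+2(\{0\}\times Y)$. Then $D$ is ample, $D^2=4$ and $DG=8$. The double cover $X$ defined by $D$ and a smooth member of $|2D|$ is a fibration of genus $9$ over $Y$. For $a\ge7$, the pull-back $L$ of $D+aG$ satisfies
$$
LF=16,\qquad L^2=32a+8,\qquad h^0(L)=h^0(D+aG)+h^0(aG)=9a+2 .
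$$

Now let $\Pi$ be an admissible lattice polygon of height $16$ with at least $9a+2$ points of $S_1\times S_9$. It contains $(8,0)$, hence also the eight points $(1,0),(1,2),\dots,(1,14)$, which are not in $S_1\times S_9$. By Lemma \ref{vw},
$$
2\area(\Pi)\ge w_0(9a+10)=32a+\tfrac19\big(32+2\kappa_8(1)\big).
$$
The numbers $\binom{m+1}2$ are congruent to $0,1,3$ or $6$ modulo $9$. A sum congruent to $8$ needs at least three non-zero residues, so $\kappa_8(1)\ge21$. Therefore $L^2<v_{9,1}(16,9a+2)$ for all $a\ge7$.

\section{The relative dualizing sheaf}

This section proves Theorem \ref{omega}. Let $K$ be a divisor of $\omega_f$. It is $f$-nef and $F$ is smooth, so $K$ is nef. This is Arakelov's theorem in characteristic $0$; see \cite{Pa} for positive characteristic. Let $\Delta$ and $\theta$ be attached to $L=K$, so that $d=2g-2$.

\subsection{The shape of the convex body}

Adjunction imposes an extra condition on $\theta$. The condition extends Konno's bound \cite{Ko} for the largest slope to the whole of $\Delta$.

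\begin{lemma}\label{adj}
If $C\subset X$ is an integral curve with $m=CF>0$, then $K+\frac1mC$ is nef.
\end{lemma}

\begin{proof}
It suffices to show that $C^2\ge-mKC$. Let $B$ be the normalization of $C$, and let $X'$ be the minimal resolution of the normalization of $X\times_YB$. Denote by $\rho:X'\to X$ the projection, and by $\Sigma$ the tautological section of $X'\to B$. Then $\rho_*\Sigma=C$.

The surface $X\times_YB$ is smooth away from finitely many fibers, and its relative dualizing sheaf is the pull-back of $\omega_f$. So $\rho^*K=K_{X'/B}+Z$ with $Z$ vertical. The image of $Z$ on the normalization is the conductor, and $Z$ has non-positive degree on the exceptional curves. By the negativity lemma, $Z\ge0$. Hence $KC\ge K_{X'/B}\Sigma=-\Sigma^2$.

The divisor $\rho^*C$ has degree $m$ on the fibers, so $\Sigma$ appears in it with a coefficient $m'\le m$. Therefore
$$
C^2=\rho^*C\cdot\Sigma\ge m'\Sigma^2\ge-m'KC\ge-mKC .
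$$
\end{proof}

\begin{prop}\label{shape}
The function $\theta(x)/(2g-1-x)$ is non-decreasing on $[0,d)$.
\end{prop}

\begin{proof}
Let $0\le x<x'<d$, and put $t=\theta(x)$ and $u=(2g-1-x')/(2g-1-x)$. We must show that $(ut,x')\in\Delta$. Let $K-utF=P'+Z'$ be the Zariski decomposition. It is enough to prove $P'F\ge x'$.

If $Z'$ is vertical, then $P'F=d>x'$. Otherwise, choose a component $C$ of $Z'$ with $m=CF>0$. Choose a nef $Q$ with $Q+tF\preceq K$ and $QF\ge x$. Then
$$
uQ+(1-u)\Big(K+\frac1mC\Big)\preceq P'+\Big(Z'+\frac{1-u}mC\Big).
$$
The left side is nef by Lemma \ref{adj}. The right side is a Zariski decomposition, since $C$ is a component of $Z'$. By \eqref{zar},
$$
P'F\ge ux+(1-u)(2g-1)=x' .
$$
\end{proof}

\subsection{Proof of Theorem \ref{omega}}

The function
$$
\ell(x)=\frac{2g-1-x}{4g(g-1)}\,K^2
$$
has integral $K^2/2$ over $[0,2g-2]$. By Lemma \ref{area}, Proposition \ref{shape} and Lemma \ref{triangle},
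$$
\sum_{j<r}\theta(2j)\le\sum_{j<r}\ell(2j)=\frac{r(2g-r)}{4g(g-1)}K^2\qquad(1\le r\le g).
$$
The bound for $h^0(\omega_f)$ follows from \eqref{key} and \eqref{major}. For a subsheaf $V$ of rank $r$, Proposition \ref{slopes} gives $\deg V=\sum\lambda_j\le\sum_{j<r}\theta(2j)$. This is the second bound.

For sharpness, let $A$ be the pull-back of an ample line bundle under a separable double cover $Y\to\mathbb P^1$. Put $a=\deg A$. For $i\ge1$ we have $h^0(A^i)=\phi_b(ia)$, and $A^i$ has sections with simple zeros. In the total space of $A^2\oplus A^{2g+1}$, with coordinates $(x,y)$, consider the surface
\begin{align*}
y^2+uy&=x^{2g+1},& u&\in H^0(A^{2g+1}),&&\text{if }2g+1\ne0\text{ in }k,\\
y^2&=x^{2g+1}+ux,& u&\in H^0(A^{4g}),&&\text{if }2g+1=0\text{ in }k,
\end{align*}
where $u$ has simple zeros. The fibers with $u\ne0$ are smooth. The only singularities of the surface are rational double points, of type $A_{2g}$ and $A_1$ respectively.

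Complete the fibers by a section $\Sigma$ at infinity, and resolve the singularities minimally. The local equation $y/x^{g+1}$ of $\Sigma$ shows that $\Sigma^2=-a$. Let $\xi=dx/(2y+u)$ in the first case and $\xi=dx/y$ in the second. This is a section of $\omega_f\otimes f^*A^{1-2g}$ with divisor $(2g-2)\Sigma$. Hence $f$ is relatively minimal and $\omega_f^2=4g(g-1)a$. The forms $x^{g-j}\xi$ give an inclusion
$$
\bigoplus_{j=1}^gA^{2j-1}\subset f_*\omega_f .
$$
So the first bound is an equality, and the $r$ summands of largest degree give equality in the second.

\end{document}
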